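\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Spin scaling of the anisotropic susceptibilities of thin ferromagnetic
films to all orders in $1/S(S+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The easy-axis and hard-axis susceptibilities of a Heisenberg film with exchange
anisotropy are studied without any decoupling approximation. In scaled variables
they are proved to have complete asymptotic expansions in powers of $1/S(S+1)$
about the classical film, for any number of layers. This holds at every
temperature in a non-zero easy-axis field, and at zero field wherever the
classical correlation length is finite. The classical Curie temperature bounds
the scaled quantum one from above in the limit of large spin. The leading
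deviation from universal behaviour is given as an explicit classical average.
\end{abstract}

\maketitle

\subsection*{1. Introduction}

Fr\"obrich and Kuntz \cite{FK} computed the susceptibilities $\chi_{zz}$ and
$\chi_{xx}$ of an anisotropic Heisenberg film for arbitrary spin $S$ and
thickness $N$. With the couplings measured in units of $1/X$, where $X=S(S+1)$,
their curves for different spins almost coincide, especially above the Curie
temperature. This finding is numerical and rests on the Tyablikov (RPA)
decoupling, whose error is not controlled.

Less is known about the Hamiltonian itself. Lieb's inequalities \cite{Lieb} fix
the free energy up to $O(1/S)$ but give no upper bound on a zero-field
susceptibility. The transfer of classical phase transitions to large spin in
Ref.~\cite{BCS} needs reflection positivity, which is not available for the
quantum ferromagnet. The scaled high-temperature coefficients are polynomials in
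$1/X$ \cite{RW}. In the work closest to ours, El Mendili and Zhitomirsky
\cite{EZ} rearranged the high-temperature series into an expansion of the free
energy in $1/X$. Their argument has no remainder estimate, presupposes that the
series converges down to $T_C$, and does not apply below $T_C$. They leave the
derivation of the leading correction open.

In this paper we prove that the free energy, the magnetization and both
susceptibilities have expansions in $1/X$ to all orders, with remainders uniform
in the size of the film. The main difficulty is to exclude a transition of the
quantum film at a temperature where the classical film is still paramagnetic. We
do this with inequalities for the square root of the pair correlation, which we
derive from the Lee-Yang theorem. Section 2 contains the model and these
inequalities. The results are stated and proved in Section 3. Section 4
summarizes them and says what remains open.

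\subsection*{2. The model and the Lee-Yang formalism}

Let $\Lambda$ be a simple cubic film of $N$ layers with $L\times L$ sites each,
periodic in the plane, and let
\begin{equation}
{\cal H}=-\sum_{<kl>}\big(J_{kl}\,{\bf S}_k\cdot{\bf S}_l+D_{kl}S_k^zS_l^z\big)
-\sum_k\big(B^xS_k^x+B^zS_k^z\big).
\end{equation}
Each nearest-neighbour bond is counted once. The couplings $J_{kl},D_{kl}\ge0$
may depend on the layers. We put $\eps=X^{-1/2}$ and ${\bf s}_k=\eps{\bf S}_k$,
and keep $\tilde J=XJ$, $\tilde D=XD$ and $\tilde{\bf B}=\sqrt X\,{\bf B}$ fixed
when $S$ varies. (Ref.~\cite{FK} scales the field with $S$, which makes no
difference at zero field.) Then
\begin{equation}
E=-{\cal H}/T=\sum_{<kl>}\sum_\alpha K^\alpha_{kl}s_k^\alpha s_l^\alpha
+\sum_k(hs_k^z+bs_k^x),
\end{equation}
with $K^x=K^y=\tilde J/T$, $K^z=(\tilde J+\tilde D)/T$, $h=\tilde B^z/T$ and
$b=\tilde B^x/T$. With $\tr$ the normalized trace, we define
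\begin{equation}
Z=\tr e^E,\quad f=\frac{\ln Z}{|\Lambda|},\quad m=\partial_hf,\quad
\hat\chi_{zz}=\partial_h^2f,\quad \hat\chi_{xx}=\partial_b^2f ,
\end{equation}
the derivatives being taken at $b=0$. The quantity $S(S+1)\chi_{\alpha\alpha}^{-1}$
plotted in Ref.~\cite{FK} is $T/\hat\chi_{\alpha\alpha}$. The label $S=\infty$
denotes the classical film of unit vectors ${\bf n}_k$.

Let $K\ge1$ be an upper bound for all $K^z_{kl}$. Constants $C$ may change from
line to line and depend only on $K$ unless stated otherwise. They never depend
on $S$, $L$ or $N$.

A point $p=(k,\tau)$ consists of a site and a time $\tau\in[0,1]$. Averages are
time ordered: for $\tau_1\ge\dots\ge\tau_n$,
\[
\la A_1(\tau_1)\cdots A_n(\tau_n)\ra=Z^{-1}\tr\big[e^{(1-\tau_1)E}A_1
e^{(\tau_1-\tau_2)E}\cdots A_ne^{\tau_nE}\big].
\]
For real fields, H\"older's inequality bounds this by $\prod_j\|A_j\|$. Note
that $\|s^\alpha\|\le1$. We write $m_p=\la s_p^z\ra$ and
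$c(p,q)=\la s_p^zs_q^z\ra-m_pm_q$. At zero field $m_p=0$, and $c\ge0$ by Lemma 2
below. There we define
\begin{equation}
G_{kl}=\delta_{kl}+\sup_{\tau,\tau'}\sqrt{c\big((k,\tau),(l,\tau')\big)},\qquad
\Gamma_S=\max_k\sum_lG_{kl}.
\label{Gamma}
\end{equation}
We call a temperature \emph{paramagnetic} if the classical quantity
$\Gamma_\infty$ is bounded in $L$. This is so whenever the classical correlation
decays exponentially, uniformly in $L$. Decay with any power above four is also
enough. The classical Curie temperature $T_C^{cl}$ is the infimum of those $T$
above which all temperatures are paramagnetic.

In Lemmas 1--4 the spins are finite and may vary from site to site. The
couplings may vary from bond to bond, subject to $0\le K^x=K^y\le K^z\le K$. Put
$\boldsymbol\sigma_k={\bf S}_k/S_k$, which is ${\bf s}_k$ times a number between
$1$ and $\sqrt3$. A \emph{probe} is an inserted factor
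$1+{\bf u}\cdot\boldsymbol\sigma_p$ with ${\bf u}\in\mathbb C^3$. It is
\emph{admissible} if
\begin{equation}
|1+u^z|>|1-u^z|+2|u^x|+2|u^y| .
\end{equation}
This includes ${\bf u}=t{\bf e}_z$ with $\re t>0$, and the polydisc
$|u^\alpha-\delta_{\alpha z}|<1/4$. We need the Lee-Yang theorem of Asano
\cite{Asano} and of Suzuki and Fisher \cite{SF} in the following form.

\medskip\noindent{\bf Lemma 1.} {\it If $\re h>|b|$, then $Z\neq0$, and the
average of any product of admissible probes is non-zero. The latter also holds
for $\re h=b=0$, provided $Z\ne0$.}

\smallskip\noindent{\it Proof.}
An operator $M$ on spins $1/2$ is called Lee-Yang if
$\sum\la A|M|B\ra x^Ay^B$ has no zero in the open unit polydisc, where $A$ and
$B$ are the sets of down spins. We use two known facts, collected in Section 2
of Ref.~\cite{WBGL}. First, the trace of a product of Lee-Yang operators is
non-zero if a factor $e^{\delta\sum\sigma^z}$, $\delta>0$, follows each of them
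(Asano contraction). Second, a real operator that is invariant under flipping
all spins is Lee-Yang if its all-up entry is at least a quarter of the sum of
the moduli of all entries.

The second fact applies to the exponential of an exchange term between two spins
$1/2$. Its non-zero entries are proportional to $1,1,v,v,w,w$ with $v,w\ge0$,
and $v+w\le1$ because $K^z\ge K^x$. A one-spin operator is clearly Lee-Yang if
its up-up entry exceeds in modulus the sum of the moduli of the others. This
covers admissible probes, and also the small Trotter factors of the field when
$\re h>|b|$.

Now represent spin $S$ by $2S$ spins $1/2$. The projector on maximal total spin
is a limit of products of isotropic ferromagnetic factors. It commutes with $E$
and turns a probe on one spin $1/2$ into $1+{\bf u}\cdot\boldsymbol\sigma_k$.
Thus $Z$ times the average is obtained by locally uniform limits from functions
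of the fields and the ${\bf u}$'s that have no zeros in the stated region. It is
entire and not identically zero, so Hurwitz's theorem gives the first claim. A
further limit $\re h\to0$ gives the second. $\square$

\medskip\noindent{\bf Lemma 2.} {\it Under the conditions of Lemma 1, let $m_p$
and $c(p,q)$ be computed in the normalized average with any admissible probes
inserted. Then}
\begin{equation}
\re m_p\ge0,\qquad \big(\im\sqrt{c(p,q)}\big)^2\le\re m_p\,\re m_q .
\label{two}
\end{equation}

\noindent{\it Proof.}
Adding probes along $z$ at $p$ and $q$ shows that $U+m_p\neq0$ and
$(U+m_p)(V+m_q)+c\ne0$ whenever $\re U,\re V>0$. The first statement follows.
Let $w^2=-c$ with $\re w=|\im\sqrt c|$. If the second statement failed, some
$\lambda>0$ would give both $U=\lambda w-m_p$ and $V=w/\lambda-m_q$ a positive
real part. This pair would be a zero. $\square$

\medskip
The next lemma turns a bound on (\ref{Gamma}) into a gap in the Lee-Yang zeros.
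The positivity used in its proof is the Rayleigh inequality for real stable
polynomials \cite{Br}.

\medskip\noindent{\bf Lemma 3.} {\it For $b=0$, $Z$ has no zero with
$|h|<1/\Gamma$.}

\smallskip\noindent{\it Proof.}
By Lemma 1 and the symmetry $h\to-h$, all zeros are imaginary. Let $iy_1$ be the
first one, and take $h=iy$ with $0\le y<y_1$. Complex conjugation combined with
a rotation by $\pi$ about $x$ shows that $c$ is real, while $m_p$ and the third
cumulant $\kappa(p,q,r)$ of $s^z$ are imaginary. Hence $c\ge0$ by (\ref{two}).

Insert $1+ws_r^z$ with imaginary $w$, which is a limit of admissible probes, and
put $W=w/(1+wm_r)$. The new mean $m_p+Wc(p,r)$ is still imaginary. By
(\ref{two}), the new covariance therefore satisfies
\[
c(p,q)+W\kappa(p,q,r)-W^2c(p,r)c(r,q)\ge0 .
\]
Here $W$ takes all imaginary values with at most one exception, so
\begin{equation}
|\kappa(p,q,r)|\le2\sqrt{c(p,q)\,c(p,r)\,c(r,q)} .
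\end{equation}
Since $\partial_yc(p,q)=i\sum_k\int d\tau\,\kappa(p,q,(k,\tau))$, the function
$\sqrt{c(p,q)}$ grows at a rate of at most
$\sum_k\int d\tau\sqrt{c(p,r)c(r,q)}$, where $r=(k,\tau)$. (At zeros of $c$, use
$\sqrt{c+\delta}$ and let $\delta\to0$.) Define $\Gamma(y)$ by (\ref{Gamma}) at
$h=iy$. Then $\Gamma(y)\le\Gamma+\int_0^y\Gamma(y')^2dy'$, and so
$\Gamma(y)\le\Gamma/(1-y\Gamma)$ for $y<1/\Gamma$. If $y_1<1/\Gamma$, then
$\partial_y^2\ln Z$ stays bounded as $y\to y_1$, which contradicts $Z(iy_1)=0$.
$\square$

\medskip
We also need to know how much a local change of the model can affect $c$.

\medskip\noindent{\bf Lemma 4.} {\it At zero field let
$O=\prod_{j=1}^ns^{\alpha_j}_{r_j}$, $A_p=\sum_jc(p,r_j)$ and
$\eta=\sqrt{A_pA_q}$. With an absolute constant $C_0$,}
\begin{equation}
|\la s_p^zO\ra|\le C_0^nA_p,\qquad
|\la s_p^zs_q^zO\ra-c(p,q)\la O\ra|\le C_0^n\,\eta\big(\sqrt{c(p,q)}+\eta\big).
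\label{conn}
\end{equation}

\noindent{\it Proof.}
Insert $\Pi=\prod_j(1+{\bf u}_j\cdot\boldsymbol\sigma_{r_j})$, and denote the
resulting means and covariance by $m_p(u)$, $m_q(u)$ and $c(u)$. We move from
$u=0$ in two steps to an arbitrary point of the polydisc ${\cal P}$ given by
$|u_j^\alpha-\delta_{\alpha z}|\le1/8$.

First take all ${\bf u}_j=t{\bf e}_z$. The rational function $m_p(t)$ has
non-negative real part for $\re t>0$. It vanishes at $t=0$, with slope
$a\le\sqrt3A_p$. Unless $m_p\equiv0$, the Herglotz representation of $1/m_p$
gives $a>0$ and $\re(1/m_p)\ge\re(1/at)$. Hence $|m_p(t)|\le a|t|^2/\re t$. In
particular $|m_p|\le8t_0A_p$ on the disc $|t-t_0|\le t_0/2$, for $0<t_0\le1$.

Next take ${\bf u}_j={\bf e}_z+\zeta{\bf v}_j$ with $|v_j^\alpha|\le1/8$. These
probes are admissible for $|\zeta|<2$. Since $\re m_p\ge0$ there, and
$|m_p|\le\sqrt3A_p$ at $\zeta=0$, we have $|m_p|\le7\sqrt3A_p\le13A_p$ for
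$|\zeta|\le3/2$.

By (\ref{two}), $|\im\sqrt{c(u)}|$ is at most $8t_0\eta$ on the discs of the
first step and at most $13\eta$ on the disc of the second. If $\eta=0$, we
replace it by an arbitrarily small positive number. The function
$\varphi=\sqrt{c(u)+200\eta^2}$ is then holomorphic on all these discs. Its
imaginary part obeys the same bounds, because $2(\im\sqrt w)^2=|w|-\re w$ does
not increase when a positive number is added to $w$.

If $|\im\varphi|\le M$ on a disc of radius $\varrho$, then
$|\varphi'|\le2M/\varrho$ at the centre. Thus $|d\varphi/dt|\le32\eta$ for
$0<t\le1$, and $|d\varphi/d\zeta|\le52\eta$ for $0\le\zeta\le1$. On ${\cal P}$
this gives $|\varphi(u)-\varphi(0)|\le84\eta$, and hence
$|c(u)-c(0)|\le C\eta(\sqrt{c(0)}+\eta)$. We also have $|\la\Pi\ra|\le3^n$ on
${\cal P}$, and
\[
\la s_p^z\Pi\ra=\la\Pi\ra m_p(u),\qquad
\la s_p^zs_q^z\Pi\ra-c(0)\la\Pi\ra=\la\Pi\ra\big[c(u)-c(0)+m_p(u)m_q(u)\big].
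\]
The left sides are affine in each ${\bf u}_j$. Cauchy's estimate for
$\prod_j\partial/\partial u_j^{\alpha_j}$ at the centre of ${\cal P}$ costs a
factor $8^n$ and gives (\ref{conn}). $\square$

\medskip
The dependence on $S$ enters through averages of a single spin. We call the
values $\eps=X^{-1/2}$ \emph{physical}. Suppose that a function is holomorphic
for $|\eps|\le\varrho$, and is bounded by $M$ on this disc and at a physical
$\eps$. At that $\eps$ it differs from its Taylor polynomial of degree $r-1$ by
at most
\begin{equation}
C_rM(\eps/\varrho)^r .
\label{taylor}
\end{equation}
This follows from Cauchy's estimates. For $\eps>\varrho/2$ one bounds the
function and each term of the polynomial separately.

\medskip\noindent{\bf Lemma 5.} {\it There is an absolute constant $C_1\ge1$
such that the following holds for one spin and $n\ge1$.

(i) The trace $\nu=\tr(s^{\alpha_1}\cdots s^{\alpha_n})$ continues
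holomorphically to $|\eps|\le1/(2n)$, where $|\nu|\le C_1^n$. At $\eps=0$ it is
the classical average.

(ii) Let $\mu$ be the time-ordered average of $n$ components of
${\bf d}={\bf s}-{\bf e}_z$ for $E=hs^z$. For every $\theta\in(0,1)$ there are
$h_0\ge2$ and $\rho>0$ such that, for $|h-h_0|\le1$, $\mu$ continues
holomorphically to $|\eps|\le\rho/n$. On this disc, and for all physical
$\eps\le\rho$, one has $|\mu|\le\theta C_1^n$. Changing the sign of $\eps$ is
equivalent to replacing every time $\tau$ by $1-\tau$.}

\smallskip\noindent{\it Proof.}
Write $s^x$ and $s^y$ in terms of $s^\pm$. Only products with equally many $s^+$
and $s^-$ contribute, and the time dependence of $s^\pm$ is a factor
$e^{\mp\tau h\eps}$. The matrix element of $s^\pm$ between neighbouring
eigenvalues $x,x'$ of $s^z$ is $\sqrt{1-xx'}$. The diagonal element of a product
is therefore a polynomial $P(x,\eps)$ of degree $n$. Its factors have the form
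$x+j\eps$, $x-1+j\eps$ or $1-(x+j\eps)(x+j\eps+\eps)$, with $|j|\le n$. For
$|\eps|\le1/n$ its coefficients in $x$ are at most $C^n$. The moments of $x$ are
generated by
\begin{equation}
z(h)=\tr e^{hs^z}=\frac{\sinh\omega h}{\omega h}\,
\frac{\eps h/2}{\sinh(\eps h/2)},\qquad\omega=\sqrt{1+\eps^2/4}.
\label{char}
\end{equation}
These formulas define the continuations and are classical at $\eps=0$. The
function $z$ is even in $\eps$. Reversing the times changes the sign of $\eps$
both in $P$ and in the product of the time factors. This proves the last claim.

Let $h=0$ or $|h-h_0|\le1$, and put $\rho_1=1/2$ or $\rho_1=1/(h_0+2)$,
respectively. For $|\eps|\le\rho_1/n$ and $|\zeta|\le n$ we have
$|\eps(h+\zeta)|\le1$. Using $|h|/(1+|h+\zeta|)\le e^{|\zeta|}$ in (\ref{char}),
we find $|z(h+\zeta)/z(h)|\le Ce^{2|\zeta|}$ with an absolute $C$. Cauchy's
estimate on $|\zeta|=j$ bounds the $j$th moment by $Ce^{2j}$ for $j\le n$. Hence
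$|\nu|,|\mu|\le C^n$ on the disc, which proves (i).

For physical $\eps\le\rho_1$, the time factors multiply to at most $e^n$. The
last operator of the product maps $|x\ra$ to a vector of squared norm at most
$2(1-x)+\eps$, and the other operators have norm at most $2$. With the weight
$e^{x\re h}$, the mean of $1-x$ is at most $\eps+1/\re h$. Since
$z(\re h)\le C|z(h)|$, we obtain $|\mu|\le C^n(\eps+1/\re h)^{1/2}$. By
continuity this also holds at $\eps=0$. Now take $h_0$ large and
$\rho\le\theta\rho_1$ small. The Schwarz lemma bounds $|\mu(\eps)-\mu(0)|$ by
$2\theta C^n$ for $|\eps|\le\rho/n$, and (ii) follows. $\square$

\subsection*{3. Results}
\subsection*{3.1. Films with arbitrary spin in a field}

\noindent{\bf Theorem 1.} {\it Let $Q$ be any of $f$, $m$, $\hat\chi_{zz}$,
$\hat\chi_{xx}$ at $b=0$. For every $T>0$ and $h>0$ there are coefficients
$Q^{(j)}$, independent of $S$, such that for all $r\ge1$ and all $S$
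\begin{equation}
\Big|Q_S-\sum_{j=0}^{r-1}\frac{Q^{(j)}}{[S(S+1)]^j}\Big|\le\frac{C}{[S(S+1)]^r}.
\label{main}
\end{equation}
Here $Q^{(0)}$ is the classical value, and $C$ depends only on $r$, $K$ and $h$.
The same holds for $L=\infty$.}

\medskip
We prove (\ref{main}) in a strong field and then continue it analytically. This
use of the Lee-Yang theorem goes back to work on the decay of correlations
\cite{PL}. Continuation loses a fixed fraction of the exponent in an error
bound. The following lemma shows that nothing is lost if all orders are
available.

\medskip\noindent{\bf Lemma 6.} {\it Let $Q_S$, $S\ge S_0$, be holomorphic and
locally bounded on a domain $\Omega$, uniformly in $S$. If (\ref{main}) holds
for every $r$, with bounded coefficients, uniformly on a disc $U\subset\Omega$,
then the same is true on each compact subset of $\Omega$. The new constants
depend only on $S_0$, the sets and the assumed bounds.}

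\smallskip\noindent{\it Proof.}
By the two-constants theorem there is a $\vartheta\in(0,1]$ such that functions
which are locally bounded on $\Omega$ and $O(\delta)$ on $U$ are
$O(\delta^\vartheta)$ on the compact set. Choose an integer $M$ with
$\vartheta(M+1)\ge r+\frac12$. Let $P_k(w)$ be the polynomial of degree at most
$M$ in $w=1/X$ that interpolates $Q_S$ at $S=2^k,\dots,2^{k+M}$. After
multiplication by $4^k$ the nodes are bounded and separated. The interpolation
is therefore bounded for $|w|\le4^{1-k}$, uniformly in $k$.

Consider $P_{k+1}(w)-P_k(w)$ for such $w$, and $Q_S-P_k(1/X)$ for
$2^{k-1}\le S\le2^k$. Both are locally bounded on $\Omega$ and $O(4^{-k(M+1)})$
on $U$. Hence both are $O(4^{-k(r+1/2)})$ on the compact set. There, the
coefficient of $w^j$ in $P_{k+1}-P_k$ is $O(4^{-k(r+1/2-j)})$. For $j\le r$, the
coefficient of $w^j$ in $P_k$ thus converges to a bounded limit $Q^{(j)}$, with
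an error of this order. For $j>r$, summation over $k$ shows that the coefficient
itself is of this order. Inserting $w=1/X$ gives
$Q_S=\sum_{j\le r}Q^{(j)}X^{-j}+O(X^{-r-1/2})$. $\square$

\medskip\noindent{\it Proof of Theorem 1.}
Let $|h-h_0|\le1$, $|b|\le1$ and $\eps\le\rho$, with $h_0$ and $\rho$ from Lemma
5. Substituting ${\bf s}={\bf e}_z+{\bf d}$ in the exchange term gives
$E={\rm const}+h\sum_ks_k^z+V$. Here $V$ is a sum of monomials $d_k^\alpha$ and
$d_k^\alpha d_l^\alpha$. The moduli of the coefficients of the monomials that
contain a given site add up to at most $25K$.

Replace $V$ by $\lambda V$ with $|\lambda|\le2$, and expand in a Dyson series.
The averages factorize over the sites. Grouping overlapping monomials, we obtain
\[
Z=e^{\rm const}z(h)^{|\Lambda|}\,\Xi,\qquad
\Xi=\sum_{\{Y_i\}\ {\rm disjoint}}\ \prod_iw(Y_i),
\]
where the $Y_i$ are connected sets of sites. Every site of $Y$ carries at least
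one factor $d^\alpha$, so Lemma 5(ii) gives
$|w(Y)|\le(\theta e^{50KC_1^2})^{|Y|}$. We fix $\theta$ so small that
$\sum_{Y\ni k}|w(Y)|e^{|Y|}\le1$ for every $k$. By the criterion of Koteck\'y
and Preiss \cite{KP}, $\ln\Xi$ is then holomorphic and $|\ln\Xi|\le|\Lambda|$.
Thus $|\Lambda|^{-1}\ln\Xi=\sum_{n\ge1}F_n\lambda^n$ with $|F_n|\le2^{-n}$.

The coefficient $F_n$ is a time integral of a polynomial in the averages $\mu$
with at most $n$ factors. The bound on $F_n$ used nothing about these averages
except their size. It remains valid if we continue them to $|\eps|\le\rho/n$ and
set all longer ones to zero. So $F_n(\eps)$ is holomorphic and bounded by
$2^{-n}$ on this disc. It is even in $\eps$, because the time integrals are
invariant under $\tau\to1-\tau$. By (\ref{taylor}), it differs from its Taylor
polynomial of degree $r-1$ in $\eps^2$ by at most $C2^{-n}(n\eps/\rho)^{2r}$.
These errors and the Taylor coefficients are summable over $n$. The term
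$\ln z(h)$ is also even and holomorphic in $\eps$. This proves (\ref{main}) for
$f$ near $h_0$, and for $\hat\chi_{xx}$ by Cauchy's estimate in $b$.

By Lemma 1, $f$ is holomorphic for $\re h>|b|$. There
$\re f\le9K+|h|+|b|$, and $f\ge0$ for real fields by Jensen's inequality. The
Borel-Carath\'eodory inequality then shows that $f$ is locally bounded,
uniformly in $S$, $L$ and $N$. For later use, let $|h|\le1$. We apply that
inequality first on the unit disc centred at $1+i\im h$, and then in $b$. It
gives $|f|\le C/\re h$ for $|b|\le\frac12\re h$. Together with the symmetry
$h\to-h$, this yields
\begin{equation}
|f(h)|+|\hat\chi_{xx}(h)|\le C/|\re h|^3\qquad(|h|\le1,\ b=0).
\label{edge}
\end{equation}
Lemma 6, with $\Omega=\{\re h>0\}$, now gives (\ref{main}) for $f$ and
$\hat\chi_{xx}$. Cauchy's estimates in $h$ give it for $m$ and $\hat\chi_{zz}$.
The finitely many small values of $S$ are covered by the local bounds.

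In a fixed volume, $Z$ tends to its classical value by Lemma 5(i), which
identifies $Q^{(0)}$. For real fields $f$ has a limit as $L\to\infty$, so each
$Q_S$ has one by Vitali's theorem. Since (\ref{main}) is uniform in $L$, the
coefficients converge too, by induction on $j$. $\square$

\subsection*{3.2. The paramagnetic regime at zero field}

For $L=\infty$ we define the zero-field value of $\hat\chi_{zz}$ as
$\lim_{h\downarrow0}m(h)/h$. It is infinite if there is a spontaneous
magnetization. Let $T_C(S)$ be the supremum of the temperatures at which it is
infinite, for fixed $\tilde J$, $\tilde D$ and $N$.

\medskip\noindent{\bf Theorem 2.} {\it (a) At every temperature,
\begin{equation}
|1/\Gamma_S-1/\Gamma_\infty|\le CX^{-1/4}.
\label{stab}
\end{equation}

(b) If $\Gamma_\infty\le\gamma$, then (\ref{main}) holds for all four quantities
uniformly in $0\le h\le1$, for $S\ge S_0(K,\gamma)$ and with $C=C(r,K,\gamma)$.
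In particular, it holds for both zero-field susceptibilities of the infinite
film at every paramagnetic temperature.

(c) One has $\limsup_{S\to\infty}T_C(S)\le T_C^{cl}$. Wherever the classical
zero-field $\hat\chi_{zz}$ is infinite, the quantum one tends to infinity with
$S$.}

\smallskip\noindent{\it Proof.}
(a) We replace the spins one at a time, as in Lindeberg's proof of the central
limit theorem. Consider two zero-field models, unprimed and primed, that differ
only at a site $i$. Either the spin at $i$ differs, with both values obeying
$\eps\le\delta^2$, or the couplings at $i$ differ by at most $\delta^2$. We
assume $\delta\le2$. Let ${\cal N}_i$ consist of $i$ and its neighbours, and put
$R_k=\sum_{j\in{\cal N}_i}G_{kj}$. We claim that
\begin{equation}
G'_{kl}\le G_{kl}+C\delta R_kR_l .
\label{step}
\end{equation}

Let $p$ and $q$ lie at sites $k,l\ne i$. Let $V_i$ be the part of $E$ that
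contains the bonds at $i$, and let the index $0$ denote the model without these
bonds. Deleting them amounts to inserting the time-ordered exponential of
$-V_i$. Its mean is $Z_0/Z\ge e^{-18K}$. Its $n$th term consists of products of
$2n$ spin components in ${\cal N}_i$, with total weight at most $(18K)^n/n!$.
Summing (\ref{conn}) over this series gives, for points $r$ at neighbours of
$i$,
\begin{equation}
c_0(p,r)\le CR_k^2,\qquad\sqrt{c_0(p,q)}\le\sqrt{c(p,q)}+CR_kR_l .
\label{cavity}
\end{equation}

Conversely, expand in $V_i$ around model $0$ and take the trace over spin $i$.
This gives
\[
c(p,q)-c_0(p,q)=\frac{\la s_p^zs_q^z{\cal W}\ra_0-c_0(p,q)\la{\cal W}\ra_0}
{\la{\cal W}\ra_0},\qquad\la{\cal W}\ra_0=Z/Z_0\ge e^{-18K}.
\]
The $n$th term of ${\cal W}$ consists of products of $n$ spin components at
neighbours of $i$. Each is multiplied by $n$ couplings and by a trace $\nu$, and
the total weight is at most $C^n/n!$. The same formula holds for the primed
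model. By Lemma 5(i) and (\ref{taylor}), the $n$th term of
${\cal W}'-{\cal W}$ has total weight at most $\delta^2C^n/n!$. We apply
(\ref{conn}) in model $0$ and use (\ref{cavity}), obtaining
\begin{equation}
|c'(p,q)-c(p,q)|\le C\delta^2R_kR_l\big(\sqrt{c(p,q)}+R_kR_l\big).
\label{diff}
\end{equation}
If $k=i\ne l$, then $s_p^z$ is one more factor in the trace $\nu$, and the first
bounds in (\ref{conn}) and (\ref{cavity}) give $|c'-c|\le C\delta^2R_l^2$. If
$k=l=i$, the norm bound gives $|c'-c|\le C\delta^2$. Since $R_i\ge1$,
(\ref{diff}) holds in all cases. It implies
$c'\le(\sqrt c+C\delta R_kR_l)^2$, which proves (\ref{step}).

Now number the sites and make the change at each in turn. Let $I_i$ be the
matrix with entries $1$ on ${\cal N}_i\times{\cal N}_i$ and $0$ elsewhere. Then
(\ref{step}) reads $G'\le G+C\delta\,GI_iG$, entry by entry. The row sums of
$\sum_iI_i$ are at most $49$. Let $G$ and $\Gamma$ refer to the initial model.
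If $49C\delta\Gamma<1$, the series
\[
\hat G_i=G\sum_{n\ge0}\Big(C\delta\sum_{j\le i}I_jG\Big)^n
\]
converges and has non-negative entries. It satisfies
\[
\hat G_i=\hat G_{i-1}+C\delta\,\hat G_{i-1}I_i\hat G_i
\ge\hat G_{i-1}+C\delta\,\hat G_{i-1}I_i\hat G_{i-1}.
\]
By induction, $\hat G_i$ bounds the matrix (\ref{Gamma}) after $i$ changes. The
final model therefore has $\Gamma'\le\Gamma/(1-49C\delta\Gamma)$, that is,
$1/\Gamma'\ge1/\Gamma-49C\delta$. The last inequality is trivial if
$49C\delta\Gamma\ge1$. Exchanging the two models gives
\begin{equation}
|1/\Gamma'-1/\Gamma|\le49C\delta .
\label{holder}
\end{equation}
Change all spins from $S$ to $S'>S$, with $\delta=X^{-1/4}$, and let
$S'\to\infty$ at fixed volume. By Lemma 5(i), applied to the power series in
$E$, $c$ tends to the classical correlation uniformly in the times. This proves
(\ref{stab}).

(b) For large $S$, (\ref{stab}) gives $\Gamma_S\le2\gamma$. Put
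$y_0=1/(4\gamma)$. By Lemma 3, $f$ and $\hat\chi_{xx}$ are holomorphic for
$|h|<2y_0$. On the circle $|h|=y_0$ one has $|h^2+y_0^2|=2y_0|\re h|$. By
(\ref{edge}), the products of $(h^2+y_0^2)^3$ with $f$ and with $\hat\chi_{xx}$
are uniformly bounded on this circle, and hence inside it. Both functions are
thus locally bounded on $\Omega=\{\re h>0\}\cup\{|h|<y_0\}$, uniformly in $S$,
$L$ and $N$. The proof of Theorem 1 now applies with this $\Omega$.

(c) Apply (\ref{holder}) to a change of the couplings and let $S\to\infty$. This
shows that $\inf_L1/\Gamma_\infty$ is continuous in $1/T$. It is positive at
$1/T=0$ and at all $T>T_C^{cl}$. For each $T_1>T_C^{cl}$, a single pair
$K,\gamma$ therefore serves for all $T\ge T_1$. By (b), $T_C(S)\le T_1$ for
large $S$.

For the second claim we use a standard consequence of the Lee-Yang theorem
\cite{New}. The function $Z(h)$ is even and of exponential type, with imaginary
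zeros. Hence $Z(h)=Z(0)\prod_j(1+h^2/y_j^2)$, and $m(h)/h$ is non-increasing for
$h>0$. The zero-field susceptibility is thus at least $m_S(h)/h$, which tends to
$m_\infty(h)/h$ by Theorem 1. Now let $h\downarrow0$. $\square$

\subsection*{3.3. The leading deviation from universality}

In the classical film, let ${\bf a}_k=\partial E/\partial{\bf n}_k$ be the local
field and ${\bf t}_k={\bf n}_k\times{\bf a}_k$ the torque. Let
$\bar K^\alpha_{kl}$ be the product of the two couplings of a bond other than
$K^\alpha_{kl}$.

\medskip\noindent{\bf Theorem 3.} {\it The coefficient of $1/S(S+1)$ in $f$ is
\begin{equation}
f^{(1)}=\frac1{|\Lambda|}\Big\la\sum_k\Big(\frac{{\bf n}_k\cdot{\bf a}_k}{8}
-\frac{{\bf a}_k^2}{24}\Big)-\sum_{<kl>}\sum_\alpha\Big(
\frac{K^\alpha_{kl}t_k^\alpha t_l^\alpha}{12}
+\frac{\bar K^\alpha_{kl}n_k^\alpha n_l^\alpha}{4}\Big)\Big\ra_\infty .
\label{first}
\end{equation}
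The coefficients for $m$, $\hat\chi_{zz}$ and $\hat\chi_{xx}$ are
$\partial_hf^{(1)}$, $\partial_h^2f^{(1)}$ and $\partial_b^2f^{(1)}$.}

\smallskip\noindent{\it Proof.}
The calculation is of Wigner-Kirkwood type; see Ref.~\cite{GKF} for related
formal expansions in $1/S$. In a fixed volume, Lemma 5(i) and (\ref{taylor})
allow us to expand each term of the exponential series for $Z$ in $\eps$ and to
sum the remainders. We may therefore work with formal power series.

Represent symmetrically ordered operators by functions of
${\bf n}\in\mathbb R^3$, so that $e^{{\bf v}\cdot{\bf s}}$ corresponds to
$e^{{\bf v}\cdot{\bf n}}$. By the Baker-Campbell-Hausdorff formula, left
multiplication by ${\bf s}$ acts as
\[
{\bf n}-\frac{i\eps}2\boldsymbol\ell
-\frac{\eps^2}{12}\big[({\bf n}\cdot\nabla)\nabla-{\bf n}\nabla^2\big]+O(\eps^3),
\qquad\boldsymbol\ell={\bf n}\times\nabla .
\]
We use this in the operator equation
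$\partial_\lambda e^{\lambda E}=Ee^{\lambda E}$. Since $E$ is linear in each
${\bf n}_k$, the gradient $\nabla_k$ acts on the function $e^{\lambda E}$ as
$\lambda{\bf a}_k$. The one-site terms of order $\eps$ and $\eps^2$ vanish when
contracted with ${\bf a}_k$. The operator $e^{\lambda E}$ is therefore
represented by $e^{\lambda E}(1+\eps^2A+\dots)$, where $A=0$ at $\lambda=0$ and
\[
\partial_\lambda A=-\frac14e^{-\lambda E}\sum_{<kl>,\alpha}K^\alpha_{kl}
\ell_k^\alpha\ell_l^\alpha e^{\lambda E}
=-\frac14\sum_{<kl>,\alpha}\big(\lambda^2K^\alpha_{kl}t_k^\alpha t_l^\alpha
+2\lambda\bar K^\alpha_{kl}n_k^\alpha n_l^\alpha\big).
\]
Integration up to $\lambda=1$ gives the bond sum in (\ref{first}). By
(\ref{char}), the trace at each site applies
$1+\eps^2({\bf n}\cdot\nabla/8-\nabla^2/24)+\dots$ and then averages over the
unit sphere. This gives the site sum. $\square$

\medskip
As an example, take zero field and the same couplings in all layers. The mean
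number of neighbours is $\bar q=6-2/N$. At second order in the couplings only
single bonds contribute to the field derivatives of (\ref{first}), and the
classical high-temperature expansion gives
\begin{align}
\hat\chi^{(1)}_{zz}&=-\frac{\bar q}{180}\big[3(K^x)^2+2(K^z)^2\big]+O(T^{-3}),\\
\hat\chi^{(1)}_{xx}&=-\frac{\bar q}{540}\big[8(K^x)^2+5K^xK^z+2(K^z)^2\big]
+O(T^{-3}).
\end{align}
Both are negative at high temperature. The scaled susceptibilities of different
spins therefore do not coincide exactly, and the rate $1/S(S+1)$ at which they
approach the classical curve cannot be improved.

\subsection*{4. Summary and conclusion}

The spin scaling observed within the RPA in Ref.~\cite{FK} is the leading term
of an asymptotic expansion for the Heisenberg film itself. The universal curves
are those of the classical film, and the deviations come in integer powers of
$1/S(S+1)$. One classical calculation, including the average (\ref{first}),
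determines both susceptibilities up to an error of order $S^{-4}$. The number of
layers is arbitrary, and the couplings may depend on the layer.

At zero field the expansion holds at every paramagnetic temperature, however
close to $T_C^{cl}$, with no assumption on the convergence of the
high-temperature series. In a non-zero easy-axis field it holds at all
temperatures, so no odd powers of $1/\sqrt{S(S+1)}$ appear below the Curie point
either.

Three limitations remain. We have not proved the lower bound
$\liminf T_C(S)\ge T_C^{cl}$, nor the expansion of $T_C(S)$ proposed in
Ref.~\cite{EZ}. The ordered phase at exactly zero field, where the RPA gives a
constant $\chi_{xx}$, is not covered by the expansion. Finally, the constants
have not been evaluated, so the theorems give no numerical error bar for a small
spin such as $S=1/2$.

\begin{thebibliography}{99}
\bibitem{FK} P. Fr\"obrich and P.J. Kuntz, {\it Anisotropic susceptibilities of
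thin ferromagnetic films within many-body Green's function theory},
arXiv:cond-mat/0306243.
\bibitem{Lieb} E.H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{BCS} M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. {\bf 269},
611 (2007).
\bibitem{RW} G.S. Rushbrooke and P.J. Wood, Mol. Phys. {\bf 1}, 257 (1958).
\bibitem{EZ} A. El Mendili and M.E. Zhitomirsky, arXiv:2602.16501.
\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970).
\bibitem{SF} M. Suzuki and M.E. Fisher, J. Math. Phys. {\bf 12}, 235 (1971).
\bibitem{WBGL} B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605.
\bibitem{Br} P. Br\"and\'en, Adv. Math. {\bf 216}, 302 (2007).
\bibitem{PL} O. Penrose and J.L. Lebowitz, Commun. Math. Phys. {\bf 39}, 165
(1974); J. Fr\"ohlich and P.-F. Rodriguez, arXiv:1205.6643.
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491
(1986).
\bibitem{New} C.M. Newman, Commun. Math. Phys. {\bf 41}, 1 (1975).
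\bibitem{GKF} D.A. Garanin, K. Kladko and P. Fulde, arXiv:cond-mat/9905061.
\end{thebibliography}

\end{document}
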